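\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rmref}[1]{{Eqn.~\rm(\ref{#1})}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\zed}{{\mathbb Z}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ww}{{\bf w}}
\newcommand{\HH}{{\bf H}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\rel}{~{\mbox{\sc rel}}~}
\newcommand{\disc}{\mbox{\sc disc}}
\newcommand{\br}{\mbox{\sc br}}
\newcommand{\cl}{\mbox{\sc cl}}

\begin{document}

\title{FORCING BRAIDS BY BROKEN SOLUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ghrist and Vandervorst forces stationary solutions of
scalar parabolic PDEs by means of a Conley index for braids. Their
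proof uses finite differences and a continuum limit.

We give a short proof in which the mesh is never refined. Joining the
anchor points of a discrete braid by arcs of stationary solutions
produces a recurrence relation whose zeros are exact stationary braids.
The finite dimensional forcing theorem is proved along the way. The
same interpolation gives a short proof of the companion theorem on
time-periodic solutions for $C^2$ nonlinearities.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equation
\begin{equation}\label{pde}
  u_t=f(x,u,u_x,u_{xx}),\qquad x\in S^1,
\end{equation}
with $u$ scalar and $f$ of class $C^1$. We rescale $x$ so that
$S^1=\re/\zed$, and we admit solutions of any integer period in $x$.
The question is which further solutions must exist once finitely many
stationary solutions are known.

\subsection{Assumptions}

The hypotheses are those of Ghrist and Vandervorst \cite{GV}.
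\begin{itemize}
\item[{\bf (f1)}] There is $\lambda>0$ with
$\lambda\le\partial_qf(x,u,p,q)\le\lambda^{-1}$ everywhere.
\item[{\bf (f2)}] For $u$ and $q$ in compact intervals,
$|f(x,u,p,q)|\le C(1+|p|^\gamma)$ with $0<\gamma<2$.
\end{itemize}
Multiplicity results require in addition that $f$ be {\em exact}:
\begin{itemize}
\item[{\bf (f3)}] $f=a(x,u,u_x)\bigl[\frac{d}{dx}L_p-L_u\bigr]$, where
$a$ is positive and bounded and $L(x,u,p)$ is a $C^2$ Lagrangian on
$S^1\times\re^2$ with $\lambda\le aL_{pp}\le\lambda^{-1}$.
\end{itemize}

\subsection{Discretizing without error}

The graphs of finitely many stationary solutions form a braid diagram
$\vv$. Ghrist, Van den Berg and Vandervorst \cite{GVV} attach a Conley
index $\HH$ to classes of braids woven through $\vv$. It is computed
from the values of the strands at the points $i/d$, and it forces zeros
of monotone three-term recurrence relations.

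In \cite{GV} the recurrence relation is the finite difference scheme
for \rmref{pde}, and the labor lies in the error of that scheme. A
correction term is added to keep $\vv$ stationary. Differences up to
third order are bounded uniformly in $d$, and a limit is taken.
Distinct discrete solutions may merge in the limit, so the multiplicity
bound also needs a special Morse perturbation of the action and the
convergence of spectra.

All of these steps can be dropped. We join consecutive anchor points by
arcs which solve the stationary equation, and let $\R_i$ be the jump in
slope, or in momentum, at the $i$-th anchor point. The braid $\vv$ has
no jumps, and a braid without jumps is stationary. Hence one value of
$d$ suffices, and solutions can be counted in finite dimensions.

This is the classical method of broken geodesics \cite[\S16]{Milnor},
and it has been combined with intersection numbers and braids before.
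Angenent \cite{AngTwist} applied the Conley index to the recurrence
relations of twist maps, and \cite[\S1.3]{GVV} points out that first
order Lagrangians and twist maps give rise to such relations. The
closest work is that of Muna\`o and Vandervorst \cite{MV}. They prove a
Poincar\'e--Hopf theorem for braids of integral curves on the disc by
degree theory, spectral flow and Floer homology, and they use broken
geodesics of mechanical Lagrangians to compute its Euler
characteristic. Czechowski and Vandervorst \cite{CV} apply the discrete
index to area-preserving disc maps by factoring them into twist maps.
Our contribution is to apply the method to \rmref{pde} itself, exact or
not, and to show that it yields the whole forcing theorem.

\subsection{Main results}

The terms used below are defined in \S\ref{sec_braids}.

\subsubsection{Stationary solutions}
The following is Theorem~1 of \cite{GV}.

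\begin{theorem}\label{thm_main}
Assume {\bf (f1)} and {\bf (f2)}. Let $\vv$ be a stationary braid for
\rmref{pde}, and let $\{\uu\rel\vv\}$ be a bounded proper braid class
with index $\HH$.
\begin{enumerate}
\item If $\chi(\HH)\ne0$, the class contains a stationary braid.
\item If {\bf (f3)} holds, the class contains at least $|P_\tau(\HH)|$
stationary braids, this being the number of nonzero monomials in the
Poincar\'e polynomial.
\end{enumerate}
\end{theorem}

The reduction to finite dimensions is in \S\ref{sec_stat}. It replaces
\S7 and Appendix~A of \cite{GV}. The discrete forcing theorem, which
\cite{GV} imports from \cite{GVV}, is proved in \S\ref{sec_dyn}. Beyond
elementary ODE theory we quote only the Lefschetz fixed point theorem
and three textbook facts on critical groups.

\subsubsection{Periodic solutions}
The same tools apply to time-periodic solutions of
\begin{equation}\label{semi}
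  u_t=u_{xx}+g(x,u,u_x).
\end{equation}

\begin{theorem}\label{thm_per}
Let $g\in C^2$ satisfy {\bf (f2)} and let $\vv$ be stationary for
\rmref{semi}. Let $\{\uu\rel\vv\}$ be bounded and proper, with $\uu$ a
single component and $P_\tau(\HH)\neq0$. If the class contains no
stationary braid, it contains a time-periodic solution.
\end{theorem}

\begin{remark}{\em
This is the second forcing theorem of \cite{GV}, except that it is
stated there for $g\in C^1$. Both proofs end with the
Poincar\'e--Bendixson theorem of \cite{FMP}, which assumes $g\in C^2$,
and we make no claim for $C^1$. The proof is in \S\ref{sec_per} and is
not needed for Theorem~\ref{thm_main}.
}\end{remark}

\section{Braids and their index}\label{sec_braids}

We recall the definitions of \cite{GV} in a form suited to the proofs.

\subsection{Braid diagrams}

A {\em diagram} is an unordered family
$\uu=\{u^\alpha\}_{\alpha=1}^n$ of {\em strands}
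$u^\alpha\in H^1_{\rm loc}(\re)$ with
$u^\alpha(x+1)=u^{\pi(\alpha)}(x)$ for some permutation $\pi$. The
cycles of $\pi$ are its {\em components}. It is a {\em braid} if the
difference of any two strands vanishes only at isolated sign changes.
It is {\em stationary} if its strands are $C^2$ solutions of $f=0$.

Fix a braid $\vv$, the {\em skeleton}. From now on a {\em difference}
of $\uu$ means a difference of two strands of $\uu\cup\vv$. We call
$\uu$ {\em collapsed} if some difference vanishes identically. The {\em
length} $\iota(\uu)$ is the number of sign changes of a difference per
unit length in $x$, zeros being ignored, summed over all pairs of
strands. If $\uu\cup\vv$ is a braid, this is its number of crossings.

\begin{definition}
The {\em braid classes} $\{\uu\rel\vv\}$ are the path components of the
set of $\uu$ for which $\uu\cup\vv$ is a braid.\footnote{One may use
the $H^1$ or the $C^0$ topology, and one may require $\iota$ to be
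constant along paths. The paths of braids that we construct are
$H^1$-continuous and have constant length, so the choice does not
matter.} A class is {\em bounded} if its strands are uniformly bounded.
It is {\em proper} if no path $\uu(s)$ which lies in the class for
$0\le s<1$ has $\uu(1)$ collapsed.
\end{definition}

\subsection{Discrete diagrams}

A {\em discrete diagram} $\ww$ of period $d$ is an unordered family of
sequences $(w^\alpha_i)_{i\in\zed}$ with
$w^\alpha_{i+d}=w_i^{\pi(\alpha)}$. Sampling $\uu$ at the points
$x_i=i/d$ gives one, denoted $\disc\,\uu$. Differences, collapse and
length are defined as above, with skeleton $\disc\,\vv$. We call $\ww$
{\em regular} if every zero of every difference lies between two
entries of opposite signs, and {\em singular} otherwise. Thus regular
means that the piecewise linear interpolation of $\ww\cup\disc\,\vv$ is
a braid. The {\em discrete classes} are the components of the open set
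of regular diagrams.

For given $\pi$, the space $X$ of discrete diagrams is $\re^{nd}$
modulo the relabelings that commute with $\pi$. These act freely on the
non-collapsed diagrams, which therefore form a manifold with a flat
metric. The signs of the entries of the differences cut $\re^{nd}$ into
finitely many convex {\em cells}. Regularity and length depend only on
the cell. The length is lower semicontinuous on $X$ and constant on
each discrete class. We write $\iota^+(\ww)$ for the largest length of
regular diagrams arbitrarily close to $\ww$.

\subsection{The index}

Let $\CC$ be a discrete class of length $k$ and let $N$ be its closure,
so that $\iota\le k\le\iota^+$ on $N$. The {\em exit set} is the
closure of the set of boundary points near which $\CC$ has maximal
length:
\[
  N^-=\cl\{\ww\in\partial N:\ \iota^+(\ww)=k\}.
\]

\begin{definition}
The {\em index} $\HH$ of a bounded proper class $\{\uu\rel\vv\}$ is the
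pointed homotopy type of $N/N^-$, where $\CC$ is the class of
$\disc\,\uu$ and $d$ is large. With coefficients in a field,
\[
  P_\tau(\HH)=\sum_j\dim H_j(N,N^-)\,\tau^j,\qquad
  \chi(\HH)=P_{-1}(\HH).
\]
\end{definition}

By \cite{GVV} this does not depend on $d$. That fact only justifies the
notation: our proofs apply to $N/N^-$ for each large $d$ separately.

\section{Dynamics and the exit set}\label{sec_dyn}

Throughout this section $N$ is compact and contains no collapsed
diagram. Let $\R_i=\R_{i+d}:\re^3\to\re$ be Lipschitz $C^1$ functions
with
\begin{equation}\label{mono}
  \partial_1\R_i>0,\qquad\partial_3\R_i>0,
\end{equation}
and suppose that the strands of $\disc\,\vv$ are equilibria of
\begin{equation}\label{lattice}
  \dot w_i=\R_i(w_{i-1},w_i,w_{i+1}).
\end{equation}
Applying \rmref{lattice} to each strand defines a vector field $\R$ on
$X$, with flow $\varphi_t$. The next lemma is the discrete Sturm
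principle \cite{Smillie,MPS}. The isolation and forcing results that
follow it are due to \cite{GVV}.

\begin{lemma}\label{sturm}
Let $\ww$ be non-collapsed. For small $t>0$ the diagrams
$\varphi_{\pm t}\ww$ are regular, and
\[
  \iota(\varphi_t\ww)=\iota(\ww),\qquad
  \iota(\varphi_{-t}\ww)=\iota^+(\ww).
\]
Moreover $\iota(\ww)<\iota^+(\ww)$ if $\ww$ is singular. Thus $\iota$
is nonincreasing along the orbit of $\ww$, and it drops exactly on
arrival at a singular diagram.
\end{lemma}

\begin{proof}
Each difference $z$ is a periodic sequence solving
\[
  \dot z_i=a_i(t)z_{i-1}+b_i(t)z_i+c_i(t)z_{i+1},
\]
with continuous coefficients and $a_i,c_i>0$. In particular the orbit
never collapses. Let $m_i$ be the distance from $i$ to the nearest
nonzero entry of $z(0)$. Integrating the equation shows, by induction
on $m$, that $z_i=O(t^m)$ whenever $m_i\ge m$. A second induction gives
\[
  z_i(t)=\kappa_it^{m_i}+o(t^{m_i}).
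\]
Here $\kappa_i=z_i(0)$ if $m_i=0$, and otherwise $\kappa_i$ is a
positive combination of those $\kappa_{i\pm1}$ with $m_{i\pm1}=m_i-1$.

Consider the gap between two consecutive nonzero entries of $z(0)$, at
distance $\ell\geq1$. Inside it $\kappa_i$ has the sign of the nearest
end. The only exception is a midpoint between ends of opposite signs,
and then the two neighbors of the midpoint have opposite signs for
small $t\neq0$. So $\varphi_t\ww$ is regular for small $t\ne0$. For
$t>0$ the gap contains $0$ or $1$ sign changes, as it does for $t=0$.
For $t<0$ the signs alternate inward from both ends, which gives
$\ell-1$ or $\ell$ sign changes. This is the most that any regular
diagram near $\ww$ can have, since the ends fix the parity. The two
counts agree only if $\ell=1$, or if $\ell=2$ and the ends have
opposite signs. All gaps are of these two kinds exactly when $\ww$ is
regular.
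\end{proof}

Put $Y=\{\ww\in X:\iota(\ww)\le k\}$.

\begin{lemma}\label{pair}
We have $N^-=\{\ww\in N:\iota(\ww)<k\}$, and $N\setminus N^-$ is open
in $Y$. Points of $N^-$ lie outside $N$ for all $t>0$, while the other
points of $N$ lie in $\CC$ for small $t>0$.
\end{lemma}

\begin{proof}
Let $E=\{\ww\in N:\iota(\ww)<k\}$, a closed set. If $\ww\in E$ and
$t>0$, then $\iota^+(\varphi_t\ww)\le\iota(\ww)<k$, so
$\varphi_t\ww\notin N$.

Let $\ww\in N\setminus E$. Choose $\epsilon>0$ and a neighborhood $U$
of $\ww$, free of collapsed diagrams, such that $\iota\ge k$ on
$\varphi_tU$ for $0\le t\le\epsilon$. The length of an orbit starting
in $U\cap Y$ cannot drop, so the orbit stays in one discrete class for
$0<t\le\epsilon$. For points of $U\cap\CC$ this class is $\CC$. Hence
the regular diagram $\varphi_\epsilon\ww$ lies in $N$, and so in $\CC$.
Shrink $U$ so that $\varphi_\epsilon U\subset\CC$. The class is now
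$\CC$ for every point of $U\cap Y$, and $U\cap Y\subset N\setminus E$.

It remains to show that $E=N^-$. Points of $\partial N$ are singular,
so Lemma~\ref{sturm} gives $N^-\subset E$. Conversely, let $\ww\in E$
and $t>0$. The orbit of a point of $\CC$ close to $\ww$ leaves $N$
before time $t$. Its first point outside $\CC$ has $\iota<\iota^+=k$,
so it lies in $E\subset\partial N$ and belongs to $N^-$. Such points
accumulate at $\ww$.
\end{proof}

Three consequences will be used. First, $N$ and $N^-$ are compact
polyhedra, since they come from unions of cells. Second, an orbit that
stays in $N$ has constant length and so lies in $\CC$. Together with
Lemma~\ref{pair} this says that $(N,N^-)$ is an index pair in Conley's
sense. Third, the quotient map extends continuously to $r:Y\to N/N^-$
by sending $Y\setminus N$ to the base point. Therefore:
\begin{itemize}
\item[$(*)$] If $h_t:N\to X$ is a homotopy of the inclusion with
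$\iota(h_t\ww)\le\iota(\ww)$, then $r\circ h_t$ induces a self-map of
$N/N^-$ homotopic to the identity.
\end{itemize}

The {\em critical groups} of a $C^2$ function $W$ at an isolated
critical point $\ww$ are
$C_j(W,\ww)=H_j(S,S\setminus\{\ww\})$, where $S=\{W\le W(\ww)\}$. We
need the following standard facts, in finite dimensions only.
\begin{itemize}
\item[{\bf (M1)}] {\em Morse inequalities} \cite{CZ},
\cite[Ch.~III]{Ryb}. If $(N,N^-)$ is a polyhedral index pair for
$-\nabla W$ and $N$ contains finitely many critical points $\ww$, then
$\dim H_j(N,N^-)\le\sum_\ww\dim C_j(W,\ww)$.
\item[{\bf (M2)}] {\em Products} \cite[Ch.~I, Thm.~5.5]{Chang}. The
critical groups of a sum $W_1(\ww_1)+W_2(\ww_2)$ are the graded tensor
product of those of the summands.
\item[{\bf (M3)}] {\em Shifting} \cite{GM}, \cite[Ch.~8]{MW}. At an
isolated critical point of index $\mu$ and nullity $\nu$, the critical
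groups are supported in just one of the ranges $j=\mu$,
$\ \mu<j<\mu+\nu$, $\ j=\mu+\nu$.
\end{itemize}

\begin{theorem}\label{thm_disc}
If $\chi(N,N^-)\ne0$, then $\R$ has a zero in $\CC$. If
$\R=-\nabla W$, the number of zeros in $\CC$ is at least the number of
$j$ with $H_j(N,N^-)\ne0$.
\end{theorem}

\begin{proof}
The first part is the usual Poincar\'e--Hopf argument; cf.\
\cite{McCord}. Fix $t>0$. By $(*)$ the self-map of $N/N^-$ induced by
$r\circ\varphi_t$ has Lefschetz number $1+\chi(N,N^-)\neq1$. It is
constant near the base point, because $\varphi_tN^-$ misses $N$. The
base point thus has fixed point index $1$, and there is another fixed
point $\ww_t=\varphi_t\ww_t\in N$. A limit point of the $\ww_t$ as
$t\to0$ is a zero of $\R$ in $N$, hence in $\CC$.

The second part uses an observation of Dancer \cite{Dancer}, as do
\cite{GVV,GV}. We may assume that $\CC$ contains finitely many zeros.
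Since \rmref{lattice} does not couple different components, near a zero
$W$ is a sum of functions of one component each. For each summand, a
vector in the kernel of the Hessian solves
$a_i\xi_{i-1}+b_i\xi_i+c_i\xi_{i+1}=0$ with $a_i,c_i>0$, and so is
determined by $\xi_0$ and $\xi_1$. Thus $\nu\le2$, and by {\bf (M3)}
the summand has critical groups in at most one degree. By {\bf (M2)} so
does $W$. By {\bf (M1)}, each $j$ with $H_j(N,N^-)\ne0$ requires a zero
of its own.
\end{proof}

\section{Proofs: Stationary solutions}\label{sec_stat}

Let $M$ bound the strands of $\vv$ and of all braids in
$\{\uu\rel\vv\}$. Let $K$ be the slope bound of Lemma~\ref{slope} in
the Appendix.

\subsection{Truncation}

\begin{lemma}\label{trunc}
There is a $C^1$ system
\begin{equation}\label{sys}
  u'=A(x,u,y),\qquad y'=B(x,u,y),\qquad x\in S^1,
\end{equation}
with bounded derivatives in $(u,y)$ and with $A_y\ge c>0$, such that a
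periodic function $u$ with $|u|\le M$ is stationary for \rmref{pde} if
and only if it is the first coordinate of a solution. Under {\bf (f3)}
one can take \rmref{sys} to be the Euler--Lagrange equation of a $C^2$
Lagrangian $\tilde L$, with $y=\tilde L_p$.
\end{lemma}

\begin{proof}
By {\bf (f1)} the equation $f=0$ can be solved as $u''=F(x,u,u')$ with
$F\in C^1$. Take $A=y$ and $B=\theta(u,y)F(x,u,y)$, where
$0\le\theta\le1$ is smooth, has compact support, and equals $1$ on
$Q=[-M,M]\times[-K,K]$.

Under {\bf (f3)} we use instead a standard modification of $L$ (cf.\
\cite{AF}),
\[
  \tilde L(x,u,p)=\beta(p)\,L(x,\rho(u),p)+\Lambda\psi(p).
\]
Here $\rho$ and $\beta$ are smooth with compact support, $\rho(u)=u$
near $[-M,M]$, and $\beta=1$ for $|p|\le K+2$. The function $\psi$ is
smooth and convex, with $\psi=0$ for $|p|\le K+1$ and $\psi''=1$ for
$|p|\ge K+2$. The second derivatives of $\tilde L$ in $(u,p)$ are
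bounded, and for $\Lambda$ large $\tilde L_{pp}$ has a positive lower
bound. Solve $y=\tilde L_p$ for $p=A(x,u,y)$ and put
$B=\tilde L_u(x,u,A)$. The required bounds follow from
$A_y=1/\tilde L_{pp}$ and $A_u=-\tilde L_{pu}/\tilde L_{pp}$.

In both cases \rmref{sys} is a second order equation for $u$ that is
equivalent to $f=0$ wherever $(u,u')\in Q$. By Lemma~\ref{slope}, a
periodic solution of either equation with $|u|\le M$ stays in $Q$.
\end{proof}

Since $A_y>0$, the function $u$ determines its {\em momentum} $y$. We
therefore call $u$ itself a solution of \rmref{sys}.

\subsection{Broken solutions}

Consider the solution with data $(u,y)=(a,\eta)$ at any point $\bar x$.
The variation $(\xi,\zeta)=\partial_\eta(u,y)$ solves a linear system
with bounded coefficients, so it equals $(0,1)+O(|x-\bar x|)$,
uniformly in the data. Hence $\xi'=A_u\xi+A_y\zeta\ge c/2$ within a
uniform distance $\delta$ of $\bar x$, and we obtain the {\em twist
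inequality}
\begin{equation}\label{twist}
  \frac{\partial_\eta u(x)}{x-\bar x}\ \ge\ \frac c2
  \qquad\text{for }0<|x-\bar x|\le\delta .
\end{equation}

\begin{lemma}\label{arcs}
Let $I$ be a closed interval of length $0<h\le\delta$.
\begin{enumerate}
\item[(a)] Any end values $a,b$ are joined by a unique solution on $I$,
called an {\em arc}. It is a $C^1$ function of $a$, $b$ and the
endpoints of $I$.
\item[(b)] Two distinct arcs meet at most once, and they cross if they
meet in the interior of $I$.
\item[(c)] For bounded $a$, the arc satisfies $|u'|\le C(1+|b-a|/h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \rmref{twist}, for fixed $a$ the map $\eta\mapsto b$ is a
diffeomorphism of $\re$. This and the implicit function theorem give
(a). For (b), apply \rmref{twist} with $\bar x$ a meeting point. For
(c), the solution with $\eta=0$ ends at $a+O(h)$, so the arc has
$|\eta|\le C(1+|b-a|/h)$. Now use Gronwall's inequality.
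\end{proof}

Fix a representative $\uu$ of the class. Fix $d$ large enough to
compute $\HH$, with $1/d\le\delta$, and such that each difference of
$\uu$ has at most one zero in each $[x_i,x_{i+1}]$. For a discrete
diagram $\ww$, let the {\em broken solution} $\br\,\ww$ be the diagram
obtained by joining consecutive anchor points by arcs. The map $\br$ is
continuous into $H^1$, and
\[
  \disc\,\br\,\ww=\ww,\qquad \br\,\disc\,\vv=\vv ,
\]
the latter because the strands of $\vv$ solve \rmref{sys}. Let $\CC$ be
the class of $\disc\,\uu$.

\begin{lemma}\label{class}
The map $\br$ preserves length and sends $\CC$ into $\{\uu\rel\vv\}$.
The closure $N$ of $\CC$ is compact and contains no collapsed diagram.
\end{lemma}

\begin{proof}
Call a continuous function on a closed interval {\em elementary} if it
vanishes identically, or has at most one zero and changes sign at that
zero if it is interior. An elementary function runs through the same
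succession of signs as the linear function with the same end values.
Differences of arcs are elementary by Lemma~\ref{arcs}(b). Hence $\br$
preserves length, and $\br\,\ww\cup\vv$ is a braid when $\ww$ is
regular. So $\br\,\CC$ lies in a single braid class.

To identify this class, let $\uu_h$ be obtained from $\uu$ by replacing
each strand on each interval $[x_i,x_i+h]$ by the arc with the same end
values, where $0<h\le1/d$. The same operation leaves $\vv$ unchanged.
In each difference it exchanges elementary pieces for elementary pieces
with the same end values, so $\uu_h\cup\vv$ is a braid of unchanged
length. The path $\uu_h$ is $H^1$-continuous by Lemma~\ref{arcs}(a). It
tends to $\uu$ as $h\to0$, since Lemma~\ref{arcs}(c) and the
Cauchy--Schwarz inequality give
\[
  \int_{x_i}^{x_i+h}|u_h'|^2\,dx\ \le\
  Ch+C\int_{x_i}^{x_i+h}|u'|^2\,dx\ \longrightarrow\ 0 .
\]
Thus $\br\,\disc\,\uu=\uu_{1/d}$ lies in $\{\uu\rel\vv\}$, and so does
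all of $\br\,\CC$.

In particular $\CC$ is bounded by $M$, and $N$ is compact. Any
$\ww\in N$ lies in the closure of a convex cell of $\CC$, so it is the
endpoint of a segment otherwise contained in $\CC$. If $\ww$ were
collapsed, $\br\,\ww$ would be too, and the image of the segment under
$\br$ would contradict properness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}

Let $y_i^\pm$ be the momentum at $x_i$ of the arc joining $(x_i,w_i)$
to $(x_{i\pm1},w_{i\pm1})$, and define
\[
  \R_i(w_{i-1},w_i,w_{i+1})=y_i^+-y_i^- .
\]
By \rmref{twist} these are $C^1$ functions with bounded derivatives,
and
\[
  \partial y_i^+/\partial w_{i+1}>0>\partial y_i^-/\partial w_{i-1},
\]
which is \rmref{mono}. Clearly $\R_{i+d}=\R_i$. All the $\R_i$ vanish
on a sequence exactly when its arcs fit together to a solution of
\rmref{sys}. In particular they vanish on $\disc\,\vv$. In view of
Lemma~\ref{class}, all assumptions of \S\ref{sec_dyn} hold.

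If $\ww\in\CC$ is a zero of $\R$, then $\br\,\ww$ lies in
$\{\uu\rel\vv\}$. Its strands are thus periodic solutions of
\rmref{sys} bounded by $M$, and it is stationary for \rmref{pde} by
Lemma~\ref{trunc}. Distinct zeros give distinct braids. Part (1) now
follows from Theorem~\ref{thm_disc}.

Under {\bf (f3)} put
\[
  W(\ww)=\sum_{\alpha=1}^n\int_0^1\tilde L(x,b^\alpha,b^\alpha_x)\,dx,
  \qquad \{b^\alpha\}=\br\,\ww .
\]
Each arc is an extremal, so the first variation of its action reduces
to the boundary term $[\,y\,\delta u\,]$. Hence
$\partial W/\partial w_i=y_i^--y_i^+$ on each strand. Thus
$\R=-\nabla W$, the function $W$ is $C^2$, and part (2) follows from
Theorem~\ref{thm_disc} as well. \qed

\section{Proofs: Periodic solutions}\label{sec_per}

In \cite[\S8]{GV} a solution of the PDE is obtained as a limit of
lattice orbits. We instead run the PDE on broken solutions and sample
the result. This gives a retract argument in the manner of Wa\.zewski.

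\subsection{The semiflow}

Keep the notation of \S\ref{sec_stat}, with $K$ also large enough for
Lemma~\ref{slope2}, and consider
\begin{equation}\label{cut}
  u_t=u_{xx}+\theta(u,u_x)\,g(x,u,u_x).
\end{equation}
A diagram with one component is a function on $\re/n\zed$, up to
integer shifts. By \cite{Henry}, \rmref{cut} generates a continuous
global semiflow $\Phi_t$ on $H^1(\re/n\zed)$. Solutions are classical
for $t>0$, and the bound $|u|\le M$ on $[t-1,t]$ confines $u(t)$ to a
fixed compact subset of $C^1$. The semiflow commutes with integer
shifts, and $\vv$ is stationary for \rmref{cut}. We quote two theorems
on this equation, both also used in \cite{GV}.
\begin{itemize}
\item[{\bf (Z)}] {\em Zero number} \cite{Matano,AngZero}; see also
\cite[Thm.~2.1]{JR}. The number of sign changes per period of the
difference of two distinct spatially periodic solutions is
nonincreasing in $t$. For $t>0$ the zeros are finite in number, and the
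number of sign changes drops across each time at which there is a
multiple zero.
\item[{\bf (PB)}] {\em Poincar\'e--Bendixson} \cite{FMP}. If the
$\omega$-limit set of a bounded solution contains no equilibrium, it is
a periodic orbit.
\end{itemize}

Let $\KK$ be the $C^1$-closure of the set of $C^1$ braids of length $k$
in $\{\uu\rel\vv\}$.

\begin{lemma}\label{entire}
A solution $V$ of \rmref{cut} with $V(t)\in\KK$ for all $t\in\re$
solves \rmref{semi} and lies in $\{\uu\rel\vv\}$ for all $t$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{slope2}. By {\bf (Z)}, for
$t$ outside a discrete set each difference of $V(t)$ either vanishes
identically or has only simple zeros. For such $t$, take a braid of
length $k$ in the class that is $C^1$-close to $V(t)$, and join it to
$V(t)$ by a segment. Along the segment, differences of the first kind
are only rescaled, and those of the second kind keep their simple
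zeros. So the segment stays in the class before its endpoint.
Properness now excludes the first kind, and $V(t)$ lies in the class
and has length $k$. The length therefore never drops, and by {\bf (Z)}
there are no exceptional times.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_per}}

Put $h_t=\disc\circ\Phi_t\circ\br$. None of the three maps increases
length, so $(*)$ applies. As $P_\tau(\HH)\ne0$, the space $N/N^-$ is
not contractible. Hence for each $T>0$ the open set of $\ww\in N$ with
$r(h_T\ww)$ different from the base point is nonempty, and so it meets
$\CC$. For such a $\ww\in\CC$ the solution $U_T(t)=\Phi_t\,\br\,\ww$
satisfies
\[
  k=\iota(h_T\ww)\le\iota(U_T(T))\le\iota(U_T(0))=k .
\]
By {\bf (Z)} its differences have only simple zeros for $0<t<T$. It
starts in $\{\uu\rel\vv\}$ by Lemma~\ref{class}, so it remains there
for $t<T$ and is bounded by $M$.

As $T\to\infty$, a subsequence of $U_T(T/2+\cdot\,)$ converges to a
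solution that lies in $\KK$ for all $t\in\re$. Its $\omega$-limit set
also consists of such solutions. By Lemma~\ref{entire} they solve
\rmref{semi} and lie in the class, so none of them is an equilibrium.
By {\bf (PB)} the $\omega$-limit set is a periodic orbit. \qed

\section{Concluding remarks}

{\it Quadratic growth.} In the proof of Theorem~\ref{thm_main},
hypotheses {\bf (f1)} and {\bf (f2)} served only to write the
stationary equation as $u''=F(x,u,u')$, with $F\in C^1$ and
$|F|\le C(1+u'^2)$ for bounded $u$. That theorem therefore holds for
$\gamma=2$ as well.

{\it The two flows.} The lattice flow of \S\ref{sec_stat} need not
approximate the evolution under \rmref{pde}. It is enough that it is
monotone and that its equilibria are exact.

\appendix

\section{Estimates: slopes}

The first estimate is the classical one of Bernstein and Nagumo
\cite{Nagumo}.

\begin{lemma}\label{slope}
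Given $M$, the following holds for all large $K$. If a periodic $C^2$
function $u$ with $|u|\le M$ satisfies $f=0$ wherever $|u'|\le K$, then
$|u'|<K$ everywhere.
\end{lemma}

\begin{proof}
Where $f=0$, hypotheses {\bf (f1)} and {\bf (f2)} give
\[
  |u''|\le\lambda^{-1}|f(x,u,u',0)|\le C_0(1+u'^2),
\]
with $C_0$ depending only on $f$ and $M$. Take $\log(1+K^2)>4C_0M$.
Since $u'$ vanishes somewhere, failure of the claim gives an interval
on which $|u'|$ passes from $0$ to $K$, with $0<|u'|<K$ inside. There
$u$ is monotone and $|\frac{d}{dx}\log(1+u'^2)|\le2C_0|u'|$.
Integration gives $\log(1+K^2)\le4C_0M$, a contradiction.
\end{proof}

The second is used only for Theorem~\ref{thm_per}.

\begin{lemma}\label{slope2}
Given $M$, there is a $K$, independent of the cutoff $\theta$, such
that every solution of \rmref{cut} with $|u|\le M$ for all $t\in\re$
has $|u_x|\le K$.
\end{lemma}

\begin{proof}
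The heat semigroup satisfies
$\|\partial_xe^{s\partial_x^2}\phi\|_\infty\le s^{-1/2}\|\phi\|_\infty$.
Since $\theta g$ is bounded, Duhamel's formula on $[t-s,t]$ shows that
$P=\sup_{t,x}|u_x|$ is finite. The same formula and {\bf (f2)} then
give
\[
  P\le Ms^{-1/2}+2C(1+P^\gamma)s^{1/2}\qquad\text{for all }s>0 .
\]
Minimizing in $s$ yields $P^2\le8MC(1+P^\gamma)$, which bounds $P$
because $\gamma<2$.
\end{proof}

\end{document}
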